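\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\setenumerate[1]{label=(\alph*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\opp}{\mathrm{op}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\at}{\mathrm{at}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Rdim}{Rdim}
\DeclareMathOperator{\Ddim}{Ddim}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Coh}{Coh}

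\title[Rouquier dimension and transcendence]
{Rouquier dimension of smooth and proper dg algebras and transcendence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct smooth and proper dg algebras over $\CC$ of Rouquier
dimension at most three whose diagonal dimension is arbitrarily
large. The Rouquier dimension of their enveloping algebras is
arbitrarily large as well. They are the transcendental members of
smooth and proper families over $\QQ[t]$ in which every algebraic
member has large Rouquier dimension.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A smooth and proper dg algebra $A$ over $\CC$ comes with two
numerical invariants. Its Rouquier dimension $\Rdim A$ counts the
cones needed to build all perfect dg modules from a single one. Its
diagonal dimension $\Ddim A$ counts the cones needed to build the
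diagonal bimodule from a single external tensor product. The first
number measures regularity and the second smoothness. If $A$ is the
dg endomorphism algebra of a generator of $D^b(\Coh(X))$, for a smooth
projective variety $X$, then
\begin{equation*}
  \dim X \leq \Rdim A \leq \Ddim A \leq 2\dim X
\end{equation*}
by \cite{Rou,BF}, and hence
\begin{equation*}
  \Ddim A \leq 2\Rdim A, \qquad \Rdim(A^\opp\otimes A)\leq 4\Rdim A .
\end{equation*}
These inequalities are quantitative forms of two basic facts about
varieties over a perfect field: a regular variety is smooth, and its
square is again regular. Likewise, the global dimension of a
finite-dimensional $\CC$-algebra equals the projective dimension of
its diagonal bimodule \cite{Aus}. One may therefore hope that some
such bounds hold for all smooth and proper dg algebras. We show that
there are none.

\begin{theorem}[Regularity versus smoothness, see
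  Theorems~\ref{t:upper} and \ref{t:lower}]
  \label{t:intro-gap}
  For every $n$ there is a smooth and proper dg $\CC$-algebra $A$ with
  \begin{equation*}
    \Rdim A\leq 3,\qquad \Ddim A\geq n,\qquad
    \Rdim(A^\opp\otimes A)\geq n .
  \end{equation*}
  The category $\per(A)$ has a full exceptional collection.
\end{theorem}

By \cite[Thm.~5.8]{Orl16} these categories are admissible
subcategories of derived categories of smooth projective varieties.
The reason for their small Rouquier dimension is arithmetic. They
depend on a parameter, and the dimension is small precisely when this
parameter is transcendental.

\begin{theorem}[Rouquier dimension detects transcendence, see
  Theorems~\ref{t:upper} and \ref{t:lower}]
  \label{t:intro-trans}
  For every $n$ there is a smooth and proper dg $\QQ[t]$-algebra
  whose fibers $A_c$, for $c\in\CC$, satisfy
  \begin{align*}
    \Rdim A_c&\leq 3 &&\text{if $c$ is transcendental,}\\
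    \Rdim A_c&\geq n &&\text{if $c$ is algebraic.}
  \end{align*}
\end{theorem}

Elagin and Lunts \cite{EL} asked how Rouquier dimension and diagonal
dimension behave under tensor products and in families, and they
expected upper semicontinuity. Theorem~\ref{t:intro-trans} shows that
a bound for the Rouquier dimension of the geometric generic fiber need
not pass to a single closed point, not even up to a prescribed error.
In particular, Rouquier dimension is not a constructible function.

Both theorems come from one construction. On each fiber of a
one-parameter family of algebras there is a natural transformation
$u\colon\mathrm{id}\to[2]$, the obstruction to deforming an object
along the family. At a transcendental parameter $u$ vanishes on every
object, because the object can be moved by a derivation of the field
$\CC$. High powers of $u$ may nevertheless be nonzero on the diagonal
bimodule. We pass to a dg model in which $u$ is a central element, and
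we divide the paths of length $\ell$ by roughly the $(\ell/3)$-th
power of $u$. In the resulting dg algebra a product of four paths is
divisible by $u$. Wherever $u$ vanishes on objects, it thus behaves
like an algebra of Loewy length four. On the other hand, only a
controlled power of $u$ is lost in the passage, so long chains of
ghost maps survive wherever a sufficiently high power of $u$ is
nonzero.

The comparison of geometric with homological smoothness and properness
for schemes is carried out by Lunts and Schn\"urer \cite{LS}, whose
work is our starting point. The closest earlier results that we know
are the following. The two dimensions differ by one for Dynkin quivers
\cite{EL} and for curves of positive genus \cite{Orl09,Ola-curves},
and examples with $\Rdim(A\otimes B)>\Rdim A+\Rdim B$ are given in
\cite{EL,Ela}. We know of no earlier examples in which the Rouquier
dimension stays bounded while one of the other two numbers in
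Theorem~\ref{t:intro-gap} does not.

We do not settle the qualitative question whether every proper dg
$\CC$-algebra of finite Rouquier dimension is smooth. The answer is
positive for connective and for finite-dimensional dg algebras
\cite{RS,Orl23} and seems to be unknown in general.
Theorem~\ref{t:intro-gap} refutes the quantitative version, already
among connective dg algebras.

Several ingredients are borrowed. The class $u$ is Eisenbud's operator
\cite{Eis}, and its meaning as an obstruction is classical
\cite{ADS}. The model in section~\ref{sec:eisenbud} is the
endomorphism algebra of a Koszul matrix factorization, as in
\cite{Isik,Shi}. Upper bounds from radical filtrations and lower
bounds from ghost maps go back to \cite{Rou}, and
Lemma~\ref{l:very-general} is a variant of Olander's argument with a
very general point \cite{Ola-affine}. The appendix encodes polynomial
equations in a moduli problem, in the spirit of \cite{Mnev,Vak}.

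\subsection*{Conventions}
Gradings are cohomological, commutators are graded, and modules are
right modules. Unadorned tensor products are over $\CC$. For a dg
algebra $A$ we write $D(A)$ for its derived category, $\per(A)$ for
the subcategory of perfect objects, and $A^e=A^\opp\otimes A$. We call
$A$ smooth if $A\in\per(A^e)$, and proper if $H^*(A)$ is
finite-dimensional. Over $\QQ[t]$ we use the analogous notions, with
properness meaning perfectness as a complex. Derived extension of
scalars along a morphism of dg algebras is denoted by $\Ind$. If $g$
is an automorphism of $A$, then $A_g$ is the diagonal bimodule with
right action twisted by $g$.

\section{Perfect dg modules and dimensions}

\subsection{Twisted complexes}
Each of our dg $\CC$-algebras $A$ contains a distinguished unital
subalgebra $\Sigma=\prod_{i\in I}\CC e_i$, where $I$ is finite and the
idempotents $e_i$ are closed of degree zero. Morphisms are assumed to
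preserve the $e_i$.

Let $V$ be a finite-dimensional graded $\Sigma$-module, with a chosen
homogeneous basis of each $Ve_i$. We write $A\gen V$ for the dg
algebra of endomorphisms of the dg $A$-module $V\otimes_\Sigma A$ and
view its elements as matrices with entries in $A$. An element $a\in A$
commuting with $\Sigma$ defines the element
$v\otimes b\mapsto(-1)^{|a||v|}v\otimes ab$ of $A\gen V$, which we
call $a$ again. If the differential of $A$ is $[D,-]$ for such an
element $D$, then the differential of $A\gen V$ is $[D,-]$ too.

A \textbf{twisted complex} is a pair $M=(V,\alpha)$ where
$\alpha\in A\gen V$ has degree one, satisfies $d\alpha+\alpha^2=0$,
and is strictly triangular for some ordering of the basis. We identify
$M$ with the dg module $(V\otimes_\Sigma A,d+\alpha)$. It is
h-projective, and its dg endomorphism algebra is $A\gen V$ with the
differential $d_\alpha=d+[\alpha,-]$. Every object of $\per(A)$ is a
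direct summand of a twisted complex. Extension of scalars of a twisted
complex amounts to applying the given morphism of dg algebras to the
entries of $\alpha$.

\subsection{Dimensions and central classes}
We follow the indexing of \cite{EL}. For $G\in\per(A)$, let
$\gen G_0$ consist of the summands of finite direct sums of shifts of
$G$. Let $\gen G_d$ consist of the summands of objects $M$ that fit
into a triangle $M'\to M\to M''\to M'[1]$ with $M'\in\gen G_0$ and
$M''\in\gen G_{d-1}$.

\begin{definition}
  The \textbf{Rouquier dimension} $\Rdim A$ is the least $d$ such that
  $\per(A)=\gen G_d$ for some $G\in\per(A)$. The \textbf{diagonal
  dimension} $\Ddim A$ is the least $d$ such that the diagonal
  bimodule lies in $\gen{G'\boxtimes G}_d$ for some
  $G'\in\per(A^\opp)$ and $G\in\per(A)$.
\end{definition}

We use two standard facts about a smooth and proper dg algebra $A$,
both of which can be found in \cite{EL}. A dg $A$-module with
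finite-dimensional total cohomology is perfect, and
$\Rdim A\leq\Ddim A$.

A \textbf{central class} $z$ of degree $j$ on $\per(A)$ is a family of
elements $z_M\in\Ext^j(M,M)$ such that
$z_Mf=(-1)^{j|f|}fz_{M'}$ for all homogeneous $f\in\Ext^*(M',M)$. It
suffices to define such a family on twisted complexes, as it extends
uniquely to their summands. A closed central element of $A$ of even
degree defines a central class. The next statement is a form of the
ghost lemma.

\begin{lemma}\label{l:ghost}
  If central classes $z_1,\dots,z_n$ vanish on $G$, then
  $z_1\cdots z_n$ vanishes on all objects of $\gen G_{n-1}$.
\end{lemma}

\begin{proof}
  Vanishing passes to shifts, sums and summands, which settles $n=1$.
  Consider a triangle as above with $M'\in\gen G_0$ and
  $M''\in\gen G_{n-2}$. The restriction of $(z_n)_M$ to $M'$ is zero,
  so $(z_n)_M$ factors through some $f\in\Ext^*(M'',M)$. By induction,
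  $(z_1\cdots z_{n-1})_Mf=\pm f(z_1\cdots z_{n-1})_{M''}=0$.
\end{proof}

\subsection{Derivations of the ground field}\label{sec:derivations}
Assume that $A$ is defined over a subfield $F\subset\CC$, that is,
$A=\CC\otimes_FA_F$ for a dg $F$-algebra $A_F$ containing the $e_i$.
Let $\partial$ be a derivation of $\CC$ vanishing on $F$. It acts on
$A$, and entrywise on matrices, as a derivation of degree zero
commuting with $d$.

Let $M=(V,\alpha)$ be a twisted complex. Applying $\partial$ to
$d\alpha+\alpha^2=0$ gives $d_\alpha(\partial\alpha)=0$. Let
$(\at_\partial)_M\in\Ext^1(M,M)$ be the class of $\partial\alpha$. A
closed morphism $f\colon(V',\alpha')\to(V,\alpha)$ satisfies
$df+\alpha f-(-1)^{|f|}f\alpha'=0$. Applying $\partial$ to this
equation shows that
$(\partial\alpha)f-(-1)^{|f|}f(\partial\alpha')$ is the coboundary of
$-\partial f$. Hence $\at_\partial$ is a central class of degree one.

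By construction, $\at_\partial$ commutes with $\Ind$ along morphisms
defined over $F$. On an external tensor product it is given by
$\at_\partial\otimes1+1\otimes\at_\partial$.

\begin{lemma}\label{l:very-general}
  Let $A$ be defined over a countable field $F_0\subset\CC$. Assume
  that for every countable field $F$ with $F_0\subset F\subset\CC$
  there are derivations $\partial_1,\dots,\partial_n$ of $\CC$
  vanishing on $F$ such that $\at_{\partial_1}\cdots\at_{\partial_n}$
  is nonzero on some object of $\per(A)$. Then $\Rdim A\geq n$.
\end{lemma}

\begin{proof}
  Any $G\in\per(A)$ is a summand of a twisted complex $(V,\alpha)$,
  and $\alpha$ is defined over some countable field $F\supset F_0$.
  The corresponding classes $\at_{\partial_i}$ vanish on $G$. So
  $\per(A)\neq\gen G_{n-1}$ by Lemma~\ref{l:ghost}.
\end{proof}

\section{Families of algebras and their dg models}

Let $u$ be a central variable of degree two, and put
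\begin{equation*}
  \Cl=\QQ\gen{\theta,\eta}/(\theta^2,\ \eta^2,\
  \theta\eta+\eta\theta-1),
  \qquad |\theta|=-1,\quad|\eta|=1 .
\end{equation*}
This graded algebra has the basis $1,\theta,\eta,\theta\eta$. The
variables $s$ and $t$ have degree zero.

\subsection{Eisenbud operators}\label{sec:eisenbud}
Let $\Lambda\supset\Sigma$ be a $\CC[s]$-algebra in degree zero which
is free of finite rank over $\CC[s]$. Fix $c\in\CC$ and let
$\Lambda(c)=\Lambda/(s-c)$. Consider the graded algebra
\begin{equation*}
  B=B(\Lambda,c)=\Lambda[u]\otimes_\QQ\Cl
  \quad\text{and its element}\quad D=(s-c)\eta+u\theta .
\end{equation*}
Since $D^2=(s-c)u$ is central, $d=[D,-]$ turns $B$ into a dg algebra.
Explicitly,
\begin{equation}\label{eq:d}
  d(\Lambda[u])=0,\qquad d\theta=s-c,\qquad d\eta=u .
\end{equation}
As a complex, $B$ is the Koszul complex of the regular sequence
$s-c,u$ on $\Lambda[u]$. Its dg subalgebra
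$\Lambda[\theta]=\Lambda\oplus\Lambda\theta$ is the Koszul complex of
$s-c$ on $\Lambda$. So we have quasi-isomorphisms of dg algebras
\begin{equation}\label{eq:zigzag}
  B\longleftarrow\Lambda[\theta]\longrightarrow\Lambda(c).
\end{equation}
They identify $\per(B)$ with $\per(\Lambda(c))$. We denote by $\chi$
the central class on $\per(\Lambda(c))$ that corresponds to $u$.

\begin{proposition}\label{p:eisenbud}
  Let $P=(V,\delta)$ be a twisted complex over $\Lambda(c)$. Lift
  $\delta$ to an element $\tilde\delta\in\Lambda\gen V$ of degree one
  and write $\tilde\delta^2=(s-c)\tilde\chi$. Then the reduction of
  $\tilde\chi$ modulo $s-c$ represents $\chi_P$.
\end{proposition}

\begin{proof}
  As $s-c$ is not a zero divisor, $\tilde\chi$ commutes with
  $\tilde\delta$. The elements $\theta$ and $\eta$ of $B\gen V$ commute
  with $\Lambda\gen V$ in the graded sense. Therefore
  $\alpha=\tilde\delta-\theta\tilde\chi$ satisfies
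  $d\alpha=-(s-c)\tilde\chi$ and $\alpha^2=\tilde\delta^2$. It is
  strictly triangular because it raises the degree in $V$. Thus
  $(V,\alpha)$ is a twisted complex over $\Lambda[\theta]$ which
  induces $P$, and $\tilde\chi$ is a closed endomorphism of it. After
  extending scalars to $B$ we find
  \begin{equation*}
    d_\alpha(\eta)=u+[\tilde\delta,\eta]-[\theta\tilde\chi,\eta]
    =u-\tilde\chi . \qedhere
  \end{equation*}
\end{proof}

\begin{corollary}\label{c:eisenbud}
  \leavevmode
  \begin{enumerate}
  \item\label{e:lift} We have $\chi_P=0$ if and only if $\delta$ lifts
    to a differential on $V\otimes_\Sigma\Lambda/(s-c)^2$ that is
    linear over $\Lambda$.
  \item\label{e:kuenneth} If
    $\Lambda=\Lambda'\otimes_{\CC[s]}\Lambda''$ and
    $P=P'\boxtimes P''$, then
    $\chi_P=\chi_{P'}\otimes1+1\otimes\chi_{P''}$.
  \end{enumerate}
\end{corollary}

\begin{proof}
  The lifts of $\delta$ have the form $\tilde\delta-(s-c)h$. Modulo
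  $(s-c)^2$, the square of such a lift is
  $(s-c)(\tilde\chi-[\tilde\delta,h])$. This gives \ref{e:lift}. For
  \ref{e:kuenneth} use the lift
  $\tilde\delta'\otimes1+1\otimes\tilde\delta''$.
\end{proof}

\begin{remark}\label{r:bimodules}
  All this applies to bimodules as well. The $\CC[s]$-algebra
  $\Lambda^\natural=\Lambda(c)^\opp\otimes\Lambda$ satisfies
  $\Lambda^\natural(c)=\Lambda(c)^e$ and
  $B(\Lambda^\natural,c)=\Lambda(c)^\opp\otimes B$. We write
  $\chi^\natural$ for the resulting central class on
  $\per(\Lambda(c)^e)$. Applying \eqref{eq:zigzag} first to the left
  and then to the right tensor factor, we get an equivalence
  $D(B^e)\simeq D(\Lambda(c)^e)$ under which $1\otimes u$ corresponds
  to $\chi^\natural$.

  An automorphism $g$ of the $\CC[s]$-algebra $\Lambda$ fixing
  $\Sigma$ acts compatibly on all three terms of \eqref{eq:zigzag}.
  Hence the equivalence takes $B_g$ to $\Lambda(c)_g$.
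\end{remark}

\subsection{Directed families and dilatations}

\begin{definition}
  A \textbf{directed family of length at most $L$} is a
  $\QQ[s]$-algebra $E$ in cohomological degree zero, free of finite
  rank over $\QQ[s]$, with an auxiliary grading
  $E=E_0\oplus\dots\oplus E_L$ such that
  $E_0=\prod_{i\in I}\QQ[s]e_i$ and
  $e_iEe_j\subset E_{\lambda(j)-\lambda(i)}$ for some function
  $\lambda\colon I\to\ZZ$.
\end{definition}

The tensor product over $\QQ[s]$ of directed families is a directed
family, and the bounds for the lengths add up. We put
$E_\CC=\CC\otimes_\QQ E$ and $E(c)=E_\CC/(s-c)$.

Define a non-decreasing function $w$ by $w(0)=0$ and
$w(\ell)=\lfloor(\ell-1)/3\rfloor$ for $\ell\geq1$. From
$\lfloor x\rfloor+\lfloor y\rfloor\leq\lfloor x+y\rfloor$ we obtain
\begin{align}
  \label{eq:w2}
  w(\ell_1+\ell_2)&\geq w(\ell_1)+w(\ell_2)
  &&\text{for all $\ell_i\geq0$,}\\
  \label{eq:w4}
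  w(\ell_1+\dots+\ell_4)&\geq w(\ell_1)+\dots+w(\ell_4)+1
  &&\text{for all $\ell_i\geq1$.}
\end{align}
Let $E$ be a directed family of length at most $L$. By \eqref{eq:w2},
\begin{equation*}
  R=\bigoplus_{\ell=0}^L u^{-w(\ell)}E_\ell[u]
\end{equation*}
is a graded subalgebra of $E[u,u^{-1}]$. It is free of finite rank
over $\QQ[s,u]$.

\begin{definition}
  The \textbf{dilatation} of $E$ is the dg $\QQ[t]$-algebra
  \begin{equation*}
    \cA=R[t]\otimes_\QQ\Cl,\qquad d=[(s-t)\eta+u\theta,-].
  \end{equation*}
  Its fiber at $c\in\CC$ is denoted by $A_c$.
\end{definition}

So $A_c=\CC\otimes_\QQ R\otimes_\QQ\Cl$ with differential $[D,-]$,
where $D=(s-c)\eta+u\theta$ as before. It contains $B_c=B(E_\CC,c)$ as
a dg subalgebra. This inclusion and the morphisms \eqref{eq:zigzag}
are defined over $\QQ(c)$. Let $J\subset A_c$ be the dg ideal formed
by the summands with $\ell>0$, and put $W=w(L)$. The two properties of
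the construction that we need are
\begin{equation}\label{eq:key}
  J^4\subset uA_c\qquad\text{and}\qquad u^WA_c\subset B_c .
\end{equation}
The first follows from \eqref{eq:w4}, the second from the definition
of $R$.

\begin{proposition}\label{p:smooth}
  The dg algebra $\cA$ is smooth and proper over $\QQ[t]$. Each $A_c$
  is smooth and proper over $\CC$ and has cohomology only in degrees
  $\leq0$. Suitably ordered, the dg modules $e_iA_c$ form a full
  exceptional collection in $\per(A_c)$.
\end{proposition}

\begin{proof}
  The complex $\QQ[t,s,u]\otimes_\QQ\Cl$ is the Koszul complex of
  $s-t,u$, so the inclusion of $\QQ[t]$ into it is a
  quasi-isomorphism. Each element of a $\QQ[s]$-basis of $e_iE_\ell
  e_j$ contributes one copy of this complex to $e_i\cA e_j$, with its
  cohomology in degree $-2w(\ell)$. The same description holds for
  $A_c$. This proves all claims except smoothness.

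  Let $\mathcal J\subset\cA$ be the sum of the terms with $\ell>0$,
  and let $T=\prod_i\QQ[t]e_i$. The dg subalgebra
  $\cA'=T\oplus\mathcal J$ is quasi-isomorphic to $\cA$. Its normalized
  bar resolution over $T$ has the terms
  $\cA'\otimes_T\mathcal J^{\otimes_Tr}\otimes_T\cA'$. They are perfect
  bimodules because $\mathcal J$ is h-projective and perfect over
  $\QQ[t]$. They vanish for $r\geq|I|$ because $E$ is directed. Hence
  $\cA$ is smooth, and so are its fibers.
\end{proof}

\subsection{Comparison with the original family}
We fix $c$ and abbreviate $A=A_c$ and $B=B_c$. On bimodules we write
$u$ for $1\otimes u$. An automorphism $g$ of the $\CC[s]$-algebra
$E_\CC$ fixing the $e_i$ preserves the auxiliary grading, so it acts on
$A$ and $B$.

\begin{lemma}\label{l:compare}
  \leavevmode
  \begin{enumerate}
  \item\label{e:mod} Let $M\in\per(B)$ and $\varphi\in\Ext^j(M,M)$. If
    $u^W\varphi\neq0$, then $\Ind\varphi\neq0$ in $\per(A)$.
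  \item\label{e:bimod} Let $g$ be as above and
    $\varphi\in\Ext^j_{B^e}(B_g,B_g)$. If $u^W\varphi\neq0$, then
    $\Ind\varphi\neq0$ in $\per(A^e)$.
  \item\label{e:diag} If $u^{W+n}$ is nonzero on the diagonal bimodule
    of $B$, then $u^n$ is nonzero on the diagonal bimodule of $A$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  By \eqref{eq:key} we have morphisms of dg $B$-bimodules
  \begin{equation}\label{eq:factor}
    B_g\xrightarrow{\ \iota\ }A_g\xrightarrow{\ u^W\ }B_g[2W]
  \end{equation}
  whose composition is multiplication by $u^W$.

  \ref{e:mod} Take $g=1$ and apply $M\otimes_B^{\mathbf L}-$ to
  \eqref{eq:factor}. We see that $u^W_M$ factors through the unit
  $M\to\Ind M$ of the adjunction between extension and restriction of
  scalars. If $\Ind\varphi=0$, then the composition of $\varphi$ with
  the shifted unit is zero by naturality. So $u^W\varphi=0$.

  \ref{e:bimod} Since $A_g$ is a dg $A^e$-module, $\iota$ factors
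  through the unit $B_g\to\Ind B_g$. Hence so does $u^W$, and we
  conclude as in \ref{e:mod}.

  \ref{e:diag} Take $g=1$. If $u^n$ vanishes on $A$, then
  $\iota u^n=u^n\iota=0$ in $D(B^e)$. By \eqref{eq:factor}, $u^{W+n}$
  then vanishes on $B$.
\end{proof}

\section{The upper bound}

\begin{theorem}\label{t:upper}
  Let $\cA$ be the dilatation of any directed family, and let
  $c\in\CC$ be transcendental. Then the central class $u$ vanishes on
  all objects of $\per(A_c)$, and $\per(A_c)=\gen{A_c/J}_3$. In
  particular, $\Rdim A_c\leq3$.
\end{theorem}

\begin{proof}
  Write $A=A_c$. It is enough to prove both claims for a twisted
  complex $M=(V,\alpha)$.

  Choose a derivation $\partial$ of $\CC$ with $\partial c=1$. It acts
  through the first tensor factor on the graded ring
  $A=\CC\otimes_\QQ R\otimes_\QQ\Cl$, and hence on $A\gen V$. In
  contrast to section~\ref{sec:derivations} it does not commute with
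  $d$, since $\partial D=-\eta$. The equation $d\alpha+\alpha^2=0$ can
  be rewritten as
  \begin{equation*}
    (D+\alpha)^2=(s-c)u .
  \end{equation*}
  Applying $\partial$ yields $[D+\alpha,\partial\alpha-\eta]=-u$. This
  means $u=d_\alpha(\eta-\partial\alpha)$, so $u_M=0$.

  Multiplication by $u$ is an isomorphism from $M[-2]$ onto the dg
  submodule $Mu\subset M$. By \eqref{eq:key} we have $MJ^4\subset Mu$.
  So the inclusion $MJ^4\to M$ factors through $u\colon M[-2]\to M$
  and is zero in $D(A)$. The triangle
  \begin{equation*}
    MJ^4\to M\to M/MJ^4\to MJ^4[1]
  \end{equation*}
  now shows that $M$ is a direct summand of $M/MJ^4$.

  The dg module $M/MJ^4$ has a filtration with the four subquotients
  $N_p=MJ^p/MJ^{p+1}$, for $0\leq p\leq3$. Each $N_p$ is a dg module
  over $A/J$ and is finitely generated over $\CC[s,u]$. Its cohomology
  is finitely generated over $\CC[s,u]$ too, and it is annihilated by
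  $s-c=d\theta$ and $u=d\eta$. So $H^*(N_p)$ is finite-dimensional. The
  inclusion $\Sigma\to A/J$ is a quasi-isomorphism and $\Sigma$ is
  semisimple. Therefore $N_p$ is isomorphic in $D(A/J)$, and then in
  $D(A)$, to a finite direct sum of shifts of the modules $e_i(A/J)$.
  Finally, $A/J$ is perfect over $A$, because $A$ is smooth and proper
  and $H^*(A/J)=\Sigma$. We conclude that $M\in\gen{A/J}_3$.
\end{proof}

\begin{remark}
  The homotopy $\eta-\partial\alpha$ involves the derivation
  $\partial$, which is not $\CC$-linear. This is why it gives no
  homotopy for the bimodule endomorphism $u$ of $A_c$. On $A_c^e$ a
  derivation of $\CC$ moves the parameter in both tensor factors at
  once, so the argument does not apply to $1\otimes u$.
\end{remark}

\section{The lower bounds}

Let $K$ be the path algebra over $\QQ[s]$ of the Kronecker quiver,
with idempotents $e_0,e_1$ and arrows $a,b\in e_0Ke_1$. It is a
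directed family of length at most one. In appendix~\ref{app} we
construct a directed family $\Gamma$ of length at most two with the
following properties (Propositions~\ref{p:obstructed} and
\ref{p:diagonal-obstructed}).
\begin{enumerate}[label=(O\arabic*)]
\item\label{O1} For each algebraic $c\in\CC$ there is a twisted
  complex $X_c$ over $\Gamma(c)$, defined over $\QQ(c)$, on which
  $\chi$ is nonzero.
\item\label{O2} For each $c\in\CC$ the class $\chi^\natural$ is
  nonzero on the diagonal bimodule of $\Gamma(c)$.
\end{enumerate}

\begin{theorem}\label{t:lower}
  Let $n\geq1$, and let $\cA$ be the dilatation of
  $E=\Gamma^{\otimes4n}\otimes K^{\otimes n}$, where the tensor
  products are taken over $\QQ[s]$. Then:
  \begin{enumerate}
  \item\label{e:alg} $\Rdim A_c\geq n$ for all algebraic $c\in\CC$;
  \item\label{e:env} $\Rdim(A_c^\opp\otimes A_c)\geq n$ for all
    $c\in\CC$;
  \item\label{e:ddim} $\Ddim A_c\geq n$ for all $c\in\CC$.
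  \end{enumerate}
\end{theorem}

Together with Proposition~\ref{p:smooth} and Theorem~\ref{t:upper},
part \ref{e:alg} gives Theorem~\ref{t:intro-trans}. Parts \ref{e:env}
and \ref{e:ddim} give Theorem~\ref{t:intro-gap}, with $A=A_c$ for any
transcendental $c$. Before the proof we record a computation for the
Kronecker quiver.

\subsection{The Kronecker quiver}
The algebra $H=K(c)$ does not depend on $c$. For $y\in\CC^\times$ let
$O_y$ be the complex
\begin{equation*}
  e_1H\xrightarrow{\ a-yb\ }e_0H
\end{equation*}
in degrees $-1$ and $0$. Let $g(y)$ be the automorphism of $K_\CC$,
and of $H$, that multiplies $b$ by $y$ and fixes $e_0,e_1,a$.

\begin{lemma}\label{l:kronecker}
  The class $\chi$ vanishes on $O_y$, and $\chi^\natural$ vanishes on
  $H_{g(y)}$. Let $\partial$ be a derivation of $\CC$. On each of
  these two objects, $\at_\partial$ vanishes if and only if
  $\partial y=0$.
\end{lemma}

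\begin{proof}
  The family is constant, so all differentials lift and the first
  claim follows from Corollary~\ref{c:eisenbud}\ref{e:lift}.

  Let $U=\CC a\oplus\CC b$. Then $\Ext^1(O_y,O_y)=U/\CC(a-yb)$, and
  $\at_\partial$ is the class of $-(\partial y)b$.

  The bimodule $H_{g(y)}$ has the projective resolution
  $H\otimes_\Sigma U\otimes_\Sigma H\to H\otimes_\Sigma H$ given by
  \begin{equation*}
    1\otimes a\otimes1\mapsto a\otimes1-1\otimes a,\qquad
    1\otimes b\otimes1\mapsto yb\otimes1-1\otimes b .
  \end{equation*}
  It identifies $\Ext^1(H_{g(y)},H_{g(y)})$ with the quotient of
  $\End(U)$ by the line spanned by $\mathrm{diag}(1,y)$. Here
  $\at_\partial$ is the class of $\mathrm{diag}(0,\partial y)$.
\end{proof}

\subsection{Proof of the lower bounds}

\begin{proof}[Proof of Theorem~\ref{t:lower}]
  The family $E$ has length at most $L=9n$, so $W=w(9n)=3n-1$. Let
  $F\subset\CC$ be a countable field containing $c$. Choose
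  $y_1,\dots,y_n\in\CC$ algebraically independent over $F$. Choose
  derivations $\partial_1,\dots,\partial_n$ of $\CC$ that vanish on $F$
  and satisfy $\partial_iy_j=\delta_{ij}$. Put
  $z=\at_{\partial_1}\cdots\at_{\partial_n}$. This class is compatible
  with the equivalences induced by \eqref{eq:zigzag}, and with $\Ind$
  along $B_c\to A_c$ and $B_c^e\to A_c^e$, since all these morphisms
  are defined over $F$.

  \ref{e:alg} Let $c$ be algebraic, and consider
  \begin{equation*}
    P=X_c^{\boxtimes4n}\boxtimes O_{y_1}\boxtimes\dots\boxtimes O_{y_n}
    \in\per(E(c)).
  \end{equation*}
  The algebra $\Ext^*(P,P)$ is the graded tensor product of the
  $\Ext$-algebras of the factors. The class $\at_{\partial_i}$
  vanishes on $X_c$, which is defined over $F$. By
  Lemma~\ref{l:kronecker} it vanishes on $O_{y_j}$ for $j\neq i$, and
  its value $\xi_i$ on $O_{y_i}$ is nonzero. Hence
  \begin{equation*}
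    z_P=1^{\otimes4n}\otimes\xi_1\otimes\dots\otimes\xi_n .
  \end{equation*}
  By Corollary~\ref{c:eisenbud}\ref{e:kuenneth} and
  Lemma~\ref{l:kronecker}, $\chi_P$ is the sum of the $4n$ elements
  that have $\chi_{X_c}$ in one of the first $4n$ places and $1$ in all
  other places. So for $0\leq r\leq4n$ one of the K\"unneth components
  of $(\chi^rz)_P$ is
  \begin{equation}\label{eq:component}
    r!\;\chi_{X_c}^{\otimes r}\otimes1^{\otimes(4n-r)}\otimes
    \xi_1\otimes\dots\otimes\xi_n ,
  \end{equation}
  and this is nonzero by \ref{O1}. Take $r=W$, and let $M\in\per(B_c)$
  correspond to $P$. Then $u^Wz_M\neq0$, so $z$ is nonzero on $\Ind M$
  by Lemma~\ref{l:compare}\ref{e:mod}. As $F$ was arbitrary,
  Lemma~\ref{l:very-general} gives $\Rdim A_c\geq n$.

  \ref{e:env} Let $c$ be arbitrary, and let $g$ be the automorphism
  $1^{\otimes4n}\otimes g(y_1)\otimes\dots\otimes g(y_n)$ of $E_\CC$.
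  Then
  \begin{equation*}
    E(c)_g=\Gamma(c)^{\boxtimes4n}\boxtimes
    H_{g(y_1)}\boxtimes\dots\boxtimes H_{g(y_n)}\in\per(E(c)^e).
  \end{equation*}
  The normalized bar resolution of the diagonal bimodule $\Gamma(c)$
  over $\Sigma$ is a twisted complex defined over $F$. So the
  computation leading to \eqref{eq:component} applies again, with
  \ref{O2} in place of \ref{O1}. It shows that $(\chi^\natural)^Wz$ is
  nonzero on $E(c)_g$. By Remark~\ref{r:bimodules}, $u^Wz$ is nonzero
  on $(B_c)_g$. By Lemma~\ref{l:compare}\ref{e:bimod}, $z$ is nonzero
  on $\Ind(B_c)_g\in\per(A_c^e)$. Now apply Lemma~\ref{l:very-general}
  to $A_c^e$.

  \ref{e:ddim} For algebraic $c$ this follows from \ref{e:alg}. Let
  $c$ be transcendental. The diagonal bimodule of $E(c)$ is
  $\Gamma(c)^{\boxtimes4n}\boxtimes H^{\boxtimes n}$. For $r\leq4n$,
  the value of $(\chi^\natural)^r$ on it has the K\"unneth component
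  $r!\,(\chi^\natural_{\Gamma(c)})^{\otimes r}\otimes1^{\otimes(5n-r)}$,
  which is nonzero by \ref{O2}. Since $W+n=4n-1$,
  Remark~\ref{r:bimodules} and Lemma~\ref{l:compare}\ref{e:diag} show
  that $(1\otimes u)^n$ is nonzero on the diagonal bimodule of $A_c$.

  On the other hand, let $G'\in\per(A_c^\opp)$ and $G\in\per(A_c)$. The
  value of $1\otimes u$ on $G'\boxtimes G$ is $1\boxtimes u_G$, which
  is zero by Theorem~\ref{t:upper}. By Lemma~\ref{l:ghost} the diagonal
  bimodule does not lie in $\gen{G'\boxtimes G}_{n-1}$.
\end{proof}

\begin{remark}
  The gap between the two dimensions comes from a nonzero derivation
  of the field of definition. We do not know whether $\Ddim A$ can be
  bounded in terms of $\Rdim A$ for smooth and proper dg algebras
  defined over $\overline\QQ$ or over a finite field.
\end{remark}

\appendix

\section{Obstructed complexes at all algebraic points}\label{app}

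\subsection{A system of matrix equations}
Consider the following equations of degree at most two in square
matrices $h,v,a,b,p_0,p_1,p_2,p_3$. They depend on a scalar parameter
$s$.
\begin{equation}\label{eq:system}
  \begin{gathered}
    ha=ah,\qquad hp_i=p_ih,\qquad p_i^2=p_i\qquad(0\leq i\leq3),\\
    p_0a=0,\qquad b=a+p_1-p_2+(s-1)p_3a,\qquad av=vb .
  \end{gathered}
\end{equation}
For $c\in\CC$ put $\mathbb D_c=\CC[s]/(s-c)^2$.

\begin{lemma}\label{l:system}
  Let $c\in\CC$ be algebraic. For $s=c$ the system \eqref{eq:system}
  has a solution over $\QQ(c)$ that does not lift to a solution over
  $\mathbb D_c$.
\end{lemma}

\begin{proof}
  Let $f\in\ZZ[s]$ have $c$ as a simple root. By Horner's rule there
  is a sequence $0=f_0,f_1,\dots,f_N=f$ in $\ZZ[s]$ in which each step
  $j<N$ is of one of the three types
  \begin{equation*}
    (1)\ f_{j+1}=f_j+1,\qquad(2)\ f_{j+1}=f_j-1,\qquad
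    (3)\ f_{j+1}=sf_j .
  \end{equation*}
  Fix one type for each step. On the vector space with basis
  $\epsilon_0,\dots,\epsilon_N$ define
  \begin{equation*}
    h\epsilon_j=j\epsilon_j,\qquad a\epsilon_j=f_j(c)\epsilon_j,\qquad
    v\epsilon_j=\epsilon_{j+1},
  \end{equation*}
  where $\epsilon_{N+1}=0$. Let $p_0$ be the coordinate projection onto
  the span of $\epsilon_0$ and $\epsilon_N$. For $i=1,2,3$ let $p_i$ be
  the coordinate projection onto the span of those $\epsilon_j$ with
  $j<N$ for which step $j$ has type $(i)$. Define $b$ by the equation
  for it in \eqref{eq:system}. Then $b$ is diagonal and
  $b\epsilon_j=f_{j+1}(c)\epsilon_j$ for $j<N$, so $av=vb$. Moreover
  $p_0a=0$ since $f_0(c)=f_N(c)=0$. The other equations are clear.

  Suppose that this solution lifts to $\mathbb D_c$, and denote the
  lifted matrices by the same letters. The reduction of $h$ has
  distinct eigenvalues. After conjugating all matrices by a lift of
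  the identity we may therefore assume that $h$ is diagonal. The
  differences of its diagonal entries are units, so $a$ and the $p_i$
  are diagonal, and then so is $b$. The entries of the $p_i$ are
  idempotents of the local ring $\mathbb D_c$, so they are the same
  zeros and ones as before.

  Let $a_j$ and $b_j$ be the diagonal entries of $a$ and $b$. The
  entry $v_{j+1,j}$ is a unit for $j<N$, so $av=vb$ gives
  $a_{j+1}=b_j$. Thus $a_{j+1}$ equals $a_j+1$, $a_j-1$ or $sa_j$,
  according to the type of step $j$. From $p_0a=0$ we get
  $a_0=a_N=0$. By induction $a_j=f_j(s)$ for all $j$, and hence
  $f(s)=0$ in $\mathbb D_c$. This is impossible as $c$ is a simple root
  of $f$.
\end{proof}

\subsection{The family \texorpdfstring{$\Gamma$}{Gamma}}
Let $Z$ be the set of symbols $\{1,h,v,a,b,p_0,p_1,p_2,p_3\}$. We form
a finite list of bilinear expressions
\begin{equation*}
  \rho_k(X,Y)=\sum_{x,z\in Z}r^k_{x,z}\,X_xY_z,\qquad
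  r^k_{x,z}\in\ZZ[s],
\end{equation*}
in matrices $X_x$ and $Y_z$. The list contains $X_xY_1-X_1Y_x$ for
each $x\in Z\setminus\{1\}$. For each equation in \eqref{eq:system} it
also contains the difference of the two sides, with each monomial $xz$
replaced by $X_xY_z$ and each monomial $x$ replaced by $X_xY_1$.

Let $\Gamma$ be the free $\QQ[s]$-module with the following basis:
\begin{itemize}
\item three orthogonal idempotents $e_0,e_1,e_2$, of length zero;
\item elements $x'\in e_0\Gamma e_1$ and $x''\in e_1\Gamma e_2$ for
  $x\in Z$, of length one;
\item one element $\gamma_k\in e_0\Gamma e_2$ for each $\rho_k$, of
  length two.
\end{itemize}
Define
\begin{equation*}
  x'z''=\sum_kr^k_{x,z}\,\gamma_k ,
\end{equation*}
and let all other products of basis elements of positive length be
zero. This multiplication is associative, and $\Gamma$ is a directed
family of length at most two.

\begin{proposition}\label{p:obstructed}
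  The family $\Gamma$ has property \ref{O1}.
\end{proposition}

\begin{proof}
  Let $T$ be $\CC[s]/(s-c)$ or $\mathbb D_c$, and let
  $\Gamma_T=T\otimes_{\QQ[s]}\Gamma$. Consider the graded module with
  the terms
  \begin{equation*}
    (e_2\Gamma_T)^{\oplus q},\qquad(e_1\Gamma_T)^{\oplus q},\qquad
    (e_0\Gamma_T)^{\oplus q}
  \end{equation*}
  in degrees $-2,-1,0$. An endomorphism of degree one consists of two
  maps $Y=\sum_zY_zz''$ and $X=\sum_xX_xx'$, where the $X_x$ and $Y_z$
  are $q\times q$-matrices over $T$. Its square is
  $XY=\sum_k\rho_k(X,Y)\gamma_k$. So it is a differential if and only
  if all $\rho_k(X,Y)$ vanish.

  Take the solution from Lemma~\ref{l:system}. Let $X_1=Y_1$ be the
  identity matrix, and for $x\neq1$ let $X_x=Y_x$ be the matrix named
  $x$. This defines a twisted complex $X_c$ over $\Gamma(c)$, defined
  over $\QQ(c)$. Suppose that $\chi$ vanishes on it. By
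  Corollary~\ref{c:eisenbud}\ref{e:lift} the $X_x$ and $Y_z$ lift to
  matrices over $\mathbb D_c$ on which all $\rho_k$ vanish. The lifts
  $X_1$ and $Y_1$ are invertible, and the first group of expressions
  gives $X_1^{-1}X_x=Y_xY_1^{-1}$. Call this matrix $\tilde x$. Then
  $X_xY_z=X_1\tilde x\tilde zY_1$ for all $x,z\in Z$. So the second
  group of expressions shows that the matrices $\tilde x$ solve
  \eqref{eq:system} over $\mathbb D_c$. They lift the given solution,
  which contradicts Lemma~\ref{l:system}.
\end{proof}

\begin{proposition}\label{p:diagonal-obstructed}
  The family $\Gamma$ has property \ref{O2}.
\end{proposition}

\begin{proof}
  First let $c$ be algebraic and put $B=B(\Gamma_\CC,c)$. Suppose that
  $\chi^\natural$ vanishes on the diagonal bimodule. By
  Remark~\ref{r:bimodules}, $1\otimes u$ then vanishes on the diagonal
  bimodule of $B$. So $u$ vanishes on $M=M\otimes_B^{\mathbf L}B$ for
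  every $M\in\per(B)$, contradicting Proposition~\ref{p:obstructed}.

  To treat transcendental $c$, let $\Gamma_t$ be a copy of $\Gamma$ in
  which the variable is called $t$. Let $Q$ be the normalized bar
  resolution of its diagonal bimodule over $\prod_i\QQ[t]e_i$. This is
  a bounded complex of finite direct sums of modules
  $\Gamma_te_i\otimes_{\QQ[t]}e_j\Gamma_t$ over the algebra
  \begin{equation*}
    \Gamma_t^\opp\otimes_{\QQ[t]}\Gamma_t
    =(\Gamma_t^\opp\otimes_\QQ\Gamma)/(s-t).
  \end{equation*}
  At each $t=c$ it specializes to the normalized bar resolution of
  $\Gamma(c)$. Lift its differential to a matrix over
  $\Gamma_t^\opp\otimes_\QQ\Gamma$, square the lift, divide by $s-t$,
  and reduce modulo $s-t$. The result is an element $\chi_t$ of degree
  two of $\End(Q)$, which is a bounded complex of finitely generated
  free $\QQ[t]$-modules. By Proposition~\ref{p:eisenbud}, the
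  specialization of $\chi_t$ at $t=c$ represents the value of
  $\chi^\natural$ on the diagonal bimodule of $\Gamma(c)$.

  That $\chi_t$ be a coboundary is a finite system of linear equations
  with coefficients in $\QQ[t]$. If it were solvable at a
  transcendental $c$, it would be solvable over $\QQ(c)\cong\QQ(t)$,
  and hence at all but finitely many rational values of $t$. This
  contradicts the first paragraph.
\end{proof}

\end{document}
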